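# Stripe selection by random inflow in crossing traffic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two perpendicular traffic flows form diagonal stripes where they cross. We study the mean-field equations for this problem on an open $M\times M$ square. Cividini and Hilhorst obtained the linear response to a single entering pulse by a formal saddle point calculation. We prove their wave packet formula, with its amplitude and an error term, and then treat sustained random inflow. A stationary state of the linearized equations exists if and only if the density is below an explicit threshold that decreases to $1/4$. For densities below $1/4$ we obtain its covariance near the diagonal in closed asymptotic form. The stripes have a period of six time steps at every such density, and their wavelength is strictly shorter than the one selected on a torus. For weak inflow noise these results extend to the nonlinear equations.

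## 1. Introduction

When two unidirectional streams of pedestrians or vehicles cross, they tend to sort themselves into alternating diagonal stripes. This is seen in cellular automata [1] and in experiments [2]. We are concerned with the mean-field description of Refs. [3,4], in which eastbound and northbound densities on the sites $1\le i,j\le M$ evolve according to

$$
\begin{aligned}
\rho^{\mathcal E}_{i,j}(t+1)&=(1-\rho^{\mathcal N}_{i,j}(t))\,\rho^{\mathcal E}_{i-1,j}(t)+\rho^{\mathcal N}_{i+1,j}(t)\,\rho^{\mathcal E}_{i,j}(t),\\
\rho^{\mathcal N}_{i,j}(t+1)&=(1-\rho^{\mathcal E}_{i,j}(t))\,\rho^{\mathcal N}_{i,j-1}(t)+\rho^{\mathcal E}_{i,j+1}(t)\,\rho^{\mathcal N}_{i,j}(t).
\end{aligned}\tag{1}
$$

We use the open boundary conditions of Ref. [5],

$$
\rho^{\mathcal E}_{0,l}=\rho+\eta^{\mathcal E}_l(t),\qquad \rho^{\mathcal N}_{l,0}=\rho+\eta^{\mathcal N}_l(t),\qquad \rho^{\mathcal E}_{l,M+1}=\rho^{\mathcal N}_{M+1,l}=\rho,\tag{2}
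$$

where $0<\rho<1$. We call the inflow noise *white* if the $\eta$'s are centred and uncorrelated, with a common variance $\sigma^2>0$.

On a torus the uniform state is unstable, and the fastest growing mode has wavelength [4]

$$
\lambda_0=\frac{\sqrt2\,\pi}{k_0},\qquad \cos k_0=\frac{1-2\rho}{2(1-\rho)}.\tag{3}
$$

The closest work to ours is that of Cividini and Hilhorst [5] on the open system. They found that the Green function is a Gaussian wave packet whose wavelength at the peak is again $\lambda_0$. Their calculation discards one pole on physical grounds and assumes that a symmetric saddle point dominates. It was checked numerically, and the amplitude was not given. They concluded that the torus can stand in for the open system as regards these features. They also expected noise to erase the slight curvature of the crests.

Random inflow is a superposition of pulses emitted at all past times, and this superposition was not evaluated in Ref. [5]. We carry it out here, and it changes the conclusion. We prove four results.

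1. The linearized equations have a stationary state if and only if $\rho<\rho_M$, where $\rho_M$ is explicit and decreases to $1/4$.
2. The wave packet formula holds with an explicit amplitude and error term, uniformly in $M$.
3. For $\rho<1/4$ the stationary stripes near the diagonal have period six. Their wavelength $\lambda_*$, and their exponential amplification factor $r_*$ per unit of $i+j$, are
$$
\lambda_*=\frac{\sqrt2\,\pi}{\arctan\sqrt{3/(1-4\rho)}}<\lambda_0,\qquad r_*=\frac{2\sqrt{1-\rho}}{1+\sqrt{1-4\rho}}.\tag{4}
$$
The curvature of the crests survives.
4. For $\rho<1/4$ the nonlinear equations follow the linear ones for inflow amplitudes up to a small multiple of $\sqrt M\,r_*^{-2M}$. This is also the order of the weakest inflow that can produce a finite response.

The general ideas behind these statements are well known. They include the distinction between convective and absolute instability [6], its role in large bounded domains [7], and the selection of noise-sustained patterns by spatial amplification [8]. The last has been applied to single-lane traffic [9]. Our estimate of the Fourier integrals follows the method used for convolution powers of complex functions [10]. The model-specific ingredient is an identity, Eq. (10), which locates the dominant points of the integral globally.

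Section 2 gives the stability threshold and an exact formula for the Green functions. Section 3 extracts the wave packet. Section 4 treats the stationary state and section 5 the nonlinear equations. Section 6 concludes.

## 2. Linearized equations

We write $m=i+j$, $d=i-j$ and $c=\sqrt{(1-\rho)/\rho}$. The letters $C$ and $b$ denote positive constants that may change from line to line and never depend on $M,i,j,t$.

Define $M\times M$ matrices by $(A\psi)_n=(1-\rho)\psi_{n-1}+\rho\psi_n$ and $(B\psi)_n=\rho(\psi_{n+1}-\psi_n)$, with $\psi_0=\psi_{M+1}=0$. As in Ref. [5], the linearized deviations $p=(p^{\mathcal E},p^{\mathcal N})$ from the uniform state obey

$$
p(t+1)=\mathbf Mp(t)+(1-\rho)\eta(t),\qquad 
\mathbf M=\begin{pmatrix}A\otimes I&B\otimes I\\ I\otimes B&I\otimes A\end{pmatrix}.\tag{5}
$$

Here $\eta^{\mathcal E}_l$ acts on $p^{\mathcal E}_{1,l}$ and $\eta^{\mathcal N}_l$ acts on $p^{\mathcal N}_{l,1}$.

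Let $e_l$ be the unit vectors of $\mathbb C^M$. For $t\ge1$ the Green functions $G^{\mathcal{EE}}_{i,j;l}(t)$ and $G^{\mathcal{NE}}_{i,j;l}(t)$ are the two components of $(1-\rho)\mathbf M^{t-1}(e_1\otimes e_l,0)$. They vanish for $t\le0$. Mirror symmetry gives the other two,

$$
G^{\mathcal{NN}}_{i,j;l}=G^{\mathcal{EE}}_{j,i;l},\qquad G^{\mathcal{EN}}_{i,j;l}=G^{\mathcal{NE}}_{j,i;l}.\tag{6}
$$

With $\mathcal S,\mathcal S'\in\{\mathcal E,\mathcal N\}$, the response to the inflow is

$$
p^{\mathcal S}_{i,j}(t)=\sum_{\mathcal S'}\sum_{l=1}^M\sum_{\tau<t}G^{\mathcal{SS}'}_{i,j;l}(t-\tau)\,\eta^{\mathcal S'}_l(\tau).\tag{7}
$$

### 2.1. A norm inequality

On a sequence $x^n$ the difference operators $A$ and $B$ act as multiplication by

$$
\alpha(x)=\rho+(1-\rho)/x,\qquad \beta(x)=\rho(x-1).
$$

Let $|x|=r$ and $\kappa=c^2/r^2$. The terms depending on $\arg x$ cancel in the combination

$$
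|\alpha|^2+\kappa|\beta|^2=\rho(1+\kappa).\tag{8}
$$

Define

$$
R(r)=\sqrt\rho\,\Big(\frac cr+\frac rc\Big),\qquad\text{so that}\qquad R^2=\rho(1+\kappa)(1+\kappa^{-1}).\tag{9}
$$

Expanding the squares and using (8), we obtain for every $|s|=1$

$$
|\alpha+s\beta|^2+\kappa^{-1}|\alpha-\kappa s\beta|^2=R(r)^2.\tag{10}
$$

Equation (8) also controls the evolution matrix. Put $\|p\|_r^2=\sum_{i,j}r^{-2m}(|p^{\mathcal E}_{i,j}|^2+|p^{\mathcal N}_{i,j}|^2)$. Extend $p$ by zero to $\mathbb Z^2$ and expand it in modes $x^iy^j$ with $|x|=|y|=r$. If $E,N$ are the coefficients, then (8) and the Cauchy–Schwarz inequality give

$$
|\alpha(x)E+\beta(x)N|^2\le\rho(1+\kappa)\big(|E|^2+\kappa^{-1}|N|^2\big).
$$

The same holds with $x$ replaced by $y$ and $E,N$ interchanged. We add the two inequalities and apply Parseval's identity. Restricting the result to the square can only reduce its norm, so

$$
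\|\mathbf Mp\|_r\le R(r)\,\|p\|_r\qquad\text{for all }M\text{ and }r>0.\tag{11}
$$

### 2.2. The stability threshold

Let $w\ne\rho$ be an eigenvalue of $\mathbf M$, and put $F=(w-A)^{-1}B$ as in Ref. [5]. Eliminating $p^{\mathcal N}$ shows that $F\otimes F$ has the eigenvalue 1. Hence $F$ has an eigenvalue $1/s$ with $|s|\le1$, which means that $w$ is an eigenvalue of $A+sB$.

This matrix is tridiagonal Toeplitz. With $s=z^2$ its eigenvalues are

$$
\rho(1-z^2)+2z\sqrt{\rho(1-\rho)}\cos q,\qquad q=\frac{\pi n}{M+1},\quad n=1,\dots,M.\tag{12}
$$

For $z=e^{\mathrm i\vartheta}$ the squared modulus of (12) is $4\rho^2\sin^2\vartheta+4\rho(1-\rho)\cos^2q$. By the maximum principle, for all $|z|\le1$ the modulus is at most

$$
\Lambda_M=2\sqrt{\rho\,[1-(1-\rho)S]}<2\sqrt\rho,\qquad S=\sin^2\frac\pi{M+1}.\tag{13}
$$

The excluded value $w=\rho$ also satisfies this bound.

The bound is attained. The vector $\psi_n=(\mathrm ic)^n\sin(\pi n/(M+1))$ is an eigenvector of $A-B$ with an eigenvalue $w$ of modulus $\Lambda_M$. Then $(\psi\otimes\psi,-\psi\otimes\psi)$ is an eigenvector of $\mathbf M$ with the same eigenvalue.

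The inflow excites this mode. Let $\phi\neq0$ satisfy $\phi(A-B)=w\phi$. The three-term recurrence forces $\phi_1\ne0$. Direct multiplication shows that $\Phi=(\phi\otimes\phi B,\,-\phi B\otimes\phi)$ is a left eigenvector of $\mathbf M$. Its $\mathcal E$ entry at the site $(1,1)$ is $-\rho\phi_1^2\ne0$. For white noise and $p(0)=0$, the mean square $\langle|\Phi p(t)|^2\rangle$ is therefore a positive multiple of $\sum_{\tau=0}^{t-1}\Lambda_M^{2\tau}$. Solving $\Lambda_M=1$ for $\rho$ gives the following.

**Result 1.** *The spectral radius of $\mathbf M$ is $\Lambda_M$. Under white noise, Eq. (5) relaxes to a stationary state of finite variance if and only if*

$$
\rho<\rho_M=\frac1{2(1-S)+2\sqrt{1-S+S^2}}=\frac14+\frac{3\pi^2}{16M^2}+O(M^{-3}).\tag{14}
$$

### 2.3. An integral formula for the Green functions

Let $|w|>2\sqrt\rho$. By (12) and (13), $T(s)=w-A-sB$ is invertible for $|s|\le1$. The vectors

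$$
X(s)=(1-\rho)\,T(s)^{-1}e_1,\qquad Y(s)=e_l+s\,T(s)^{-1}Be_l\tag{15}
$$

are thus analytic on the closed unit disc. They satisfy $Y(0)=e_l$ and $T(s)Y(s)=(w-A)e_l$.

Let $\hat G^{\mathcal E}$ and $\hat G^{\mathcal N}$ be the averages over $|s|=1$ of $X(s)\otimes Y(1/s)$ and $sX(s)\otimes Y(1/s)$. Then

$$
\begin{aligned}
((w-A)\otimes I)\hat G^{\mathcal E}-(B\otimes I)\hat G^{\mathcal N}&=\oint\frac{ds}{2\pi\mathrm is}\,(1-\rho)e_1\otimes Y(1/s)=(1-\rho)\,e_1\otimes e_l,\\
(I\otimes(w-A))\hat G^{\mathcal N}-(I\otimes B)\hat G^{\mathcal E}&=\oint\frac{ds}{2\pi\mathrm i}\,X(s)\otimes(w-A)e_l=0.
\end{aligned}
$$

So $\hat G$ is $(w-\mathbf M)^{-1}$ applied to the source. Since $R(r)>2\sqrt\rho$ for $0<r<c$, Cauchy's formula gives, for any such $r$ and $t\ge1$,

$$
G^{\mathcal{EE}}_{i,j;l}(t)=\oint_{|w|=R(r)}\frac{dw}{2\pi\mathrm iw}\oint_{|s|=1}\frac{ds}{2\pi\mathrm is}\;w^tX_i(s)\,Y_j(1/s).\tag{16}
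$$

The formula for $G^{\mathcal{NE}}$ has an extra factor $s$ in the integrand.

To make (16) explicit, consider on the integration torus the quadratic equation

$$
w=\alpha(x)+s\beta(x).
$$

By (10), each root satisfies $R(|x|)\ge R(r)$, and so lies outside the annulus $r<|x|<c^2/r$. The product of the roots is $c^2/s$. Hence there is one root $x=x(s,w)$ with $|x|\le r$ and one root $x'$ with $|x'|\ge c^2/r$. Both are simple, and $h=x/x'$ satisfies $|h|\le r^2/c^2<1$.

Matching the solutions of the recurrence that vanish at $0$ and at $M+1$ gives

$$
(1-\rho)\,T^{-1}_{n,n'}=\frac{(1-h^{\min(n,n')})(1-h^{M+1-\max(n,n')})}{(1-h)(1-h^{M+1})}\times
\begin{cases}x^{\,n-n'+1},&n\ge n',\\ x\,(x')^{\,n-n'},&n\le n'.\end{cases}\tag{17}
$$

We have $Be_l=\rho(e_{l-1}-e_l)$, with $e_0=0$. Writing $(a)_+=\max(a,0)$, it follows that

$$
|X_i|\le C|x|^i,\qquad |Y_j|\le C\,r^{\,j-l}\,(|x|/r)^{(j-l)_+}.\tag{18}
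$$

Moreover, with $U_n=x^{1-n}(1-h^n)/(1-h)$,

$$
X_i=x^i\,\frac{1-h^{M+1-i}}{1-h^{M+1}},\qquad Y_j=\frac s{c^2}\,(U_{l-1}-U_l)\,X_j\quad(j>l).\tag{19}
$$

## 3. Evaluation of the double integral

We parametrize the contour by a velocity $0<v<v_c=\frac12\sqrt{1-\rho}$, setting

$$
\kappa=\frac{1+2v}{1-2v},\quad r=\frac c{\sqrt\kappa},\quad D=1-4v^2,\quad V=\sqrt{D/\rho-1},\quad R=2\sqrt{\rho/D}.\tag{20}
$$

All estimates in this section are uniform for $v$ in compact subsets of $(0,v_c)$.

### 3.1. The maxima of the integrand

Define

$$
x_v=\frac{2v+\mathrm iV}{1+2v}=re^{\mathrm ik},\qquad w_v=\frac{2\rho(1-\mathrm iV)}D=Re^{-\mathrm i\omega},\tag{21}
$$

so that $k=\arctan(V/2v)$ and $\omega=\arctan V$. Substitution gives

$$
\alpha(x_v)=\rho\,\frac{1-\mathrm iV}{1-2v},\qquad \beta(x_v)=-\rho\,\frac{1-\mathrm iV}{1+2v}.
$$

Thus $\alpha=-\kappa\beta$ and $\alpha-\beta=w_v$, whence $x(-1,w_v)=x_v$.

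Conversely, suppose that $|x(s,w)|=r$ at some point of the torus. Then (10) forces $\alpha=\kappa s\beta$. Together with (8) this fixes $|x-1|$, so $x$ is $x_v$ or $\bar x_v$, and then $s=-1$. Hence $|x|$ attains its maximum $r$ at exactly two points, $(-1,w_v)$ and $(-1,\bar w_v)$.

Near the first point put $s=-e^{\mathrm i\theta}$, $w=w_ve^{\mathrm i\varphi}$ and $x=x_ve^\xi$. With

$$
\chi=\frac V{V+\mathrm i},\qquad \mu=\chi+4v^2(1-\chi),
$$

the quadratic equation becomes

$$
e^{\mathrm i\varphi}=1+\Big(v+\frac\mu2\Big)(e^{-\xi}-1)-\Big(v-\frac\mu2\Big)(e^{\xi+\mathrm i\theta}-1)+\frac{1-\mu}2\,(e^{\mathrm i\theta}-1).
$$

Its logarithm is, up to cubic terms,

$$
\mathrm i\varphi=-2v\xi+\frac{\mathrm i}2(1-2v)\theta+\frac D2\Big[\chi\Big(\xi+\frac{\mathrm i\theta}2\Big)^2-\frac{1-\chi}4\,\theta^2\Big].\tag{22}
$$

Let $\delta$ be the angular distance on the torus to the nearer maximum. Solving (22) gives

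$$
\xi(\theta,\varphi)=-\frac{\mathrm i\varphi}{2v}+\frac{\mathrm i(1-2v)}{4v}\theta-\frac D{16v^3}\Big[\chi\Big(\varphi-\frac\theta2\Big)^2+v^2(1-\chi)\theta^2\Big]+O(\delta^3).\tag{23}
$$

Since $0<\mathrm{Re}\,\chi<1$, this maximum is nondegenerate, and so is its complex conjugate. By compactness, on the whole torus,

$$
|x(s^{\pm1},w)|\le r\,e^{-b\delta^2}.\tag{24}
$$

### 3.2. A bound on the whole square

Insert (18) and (24) in (16). The integral of $\exp[-b(i+(j-l)_+)\delta^2]$ over the torus is at most $C/(i+(j-l)_+)$. Also $i+(j-l)_+\ge\max(1,m-l)\ge m/(l+1)$. Using (6), we conclude that for all $M,i,j,l,t$,

$$
|G^{\mathcal{SS}'}_{i,j;l}(t)|\le C\,\frac lm\,r^{\,m-l}R^t.\tag{25}
$$

### 3.3. The wave packet

Fix $l$ and $K$, and let $m\to\infty$ with $|d|\le K\sqrt m$. Then $j>l$ and (19) applies. By (24), everything outside small neighbourhoods of the two maxima is exponentially small relative to $r^mR^t$. The two neighbourhoods give complex conjugate contributions.

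At the first maximum $h$ equals $h_v=-e^{2\mathrm ik}/\kappa$. There $1-x=-\beta/\rho$ and $1-x'=\alpha/\rho$, so $1-x'=\kappa(1-x)$. The non-exponential factors in (19) therefore reduce to $a_lf_{i,j}$, where

$$
a_l=\frac{x_v^{1-l}}{c^2}\,\frac{1-\kappa h_v^{\,l}}{1-\kappa h_v},\qquad f_{i,j}=(1-h_v^{M+1-i})(1-h_v^{M+1-j}).\tag{26}
$$

Neither factor vanishes, and $f_{i,j}$ tends to 1 away from the exits. Because $|h|\le1/\kappa<1$, freezing these factors at the maximum costs $O(\delta)$ uniformly in $M,i,j$. The term $h^{M+1}$ is exponentially small, since $M\ge m/2$.

What remains of the integrand is $w_v^tx_v^m$ times the exponential of $\mathrm it\varphi+i\,\xi(\theta,\varphi)+j\,\xi(-\theta,\varphi)$. By (23) this exponent equals

$$
-\frac{\mathrm i(m-2vt)}{2v}\varphi+\frac{\mathrm i(1-2v)d}{4v}\theta-\frac{mD}{16v^3}\Big(\chi\varphi^2+\frac\mu4\theta^2\Big)+O(m\delta^3+|d|\delta^2).\tag{27}
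$$

Both the exact exponent and its quadratic approximation have real part at most $-bm\delta^2$. The total error, in units of $r^mR^t$, is therefore bounded by

$$
C\iint(\delta+m\delta^3+\sqrt m\,\delta^2)\,e^{-bm\delta^2}\,d\theta\,d\varphi=O(m^{-3/2}).
$$

This is uniform in $t$, which enters only through a phase. We may now extend the two Gaussian integrals to the real line and evaluate them.

**Result 2.** *For fixed $l$ and $|d|\le K\sqrt m$, uniformly in $M$ and $t\ge1$,*

$$
G^{\mathcal{EE}}_{i,j;l}(t)=\frac{r^mR^t}m\Big\{\mathrm{Re}\Big[\mathcal A\,a_lf_{i,j}\,e^{\mathrm i(km-\omega t)}\,e^{-\gamma_\parallel(m-2vt)^2/m-\gamma_\perp d^2/m}\Big]+O(m^{-1/2})\Big\},\tag{28}
$$

*where, with principal square roots,*

$$
\mathcal A=\frac{16v^3}{\pi D\sqrt\chi\sqrt\mu},\qquad \gamma_\parallel=\frac v{D\chi},\qquad \gamma_\perp=\frac v{\kappa\mu}.\tag{29}
$$

*The same formula holds for $G^{\mathcal{NN}}$, and with the opposite sign for $G^{\mathcal{NE}}$ and $G^{\mathcal{EN}}$.*

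Taking $v=m/2t$ recovers the growth rate, frequency and wavelength of Ref. [5]. The relation $1/\mu=(c^2+\mathrm iV)/(c^2-4v^2)$ gives the transverse width and the curvature found there.

For $\rho<1/2$, the choice $v=\frac12-\rho$ gives $r=1$, $R=(1-\rho)^{-1/2}$ and $k=k_0$. The bound (25) with $r=1$ shows that no part of the Green function grows at a higher exponential rate.

## 4. Stationary state under random inflow

From here on $0<\rho<1/4$. In a stationary state the relevant contour is the one with $R=1$. By (20) and (21) it corresponds to

$$
v_*=\tfrac12\sqrt{1-4\rho},\quad D=4\rho,\quad V=\sqrt3,\quad \omega=\frac\pi3,\quad \cos k_*=\frac12\sqrt{\frac{1-4\rho}{1-\rho}},\quad \mu=1-\rho-\mathrm i\sqrt3\,\rho.\tag{30}
$$

Its radius is the number $r_*$ of Eq. (4), and $1<r_*<c$. All quantities of section 3 are now taken at $v=v_*$.

### 4.1. Which pulses contribute

Equation (9) gives $d\log R/d\log r=-2v$. Apply (25) with $r=r_*e^{\pm\nu}$, where $\nu=\nu_0/\sqrt m$ and $\nu_0$ is a small constant. Then

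$$
\log\frac{r^mR^t}{r_*^m}=\pm\nu(m-2v_*t)+O(t\nu^2).
$$

We choose the sign that makes the first term negative or zero. Since $2v_*t\le m+|m-2v_*t|$, the remainder is at most $C+\frac12\nu|m-2v_*t|$ for small $\nu_0$. Also $r\ge r_*e^{-\nu_0}>1$, so that $l\,r^{-l}\le Ce^{-bl}$. Hence, everywhere on the square,

$$
|G^{\mathcal{SS}'}_{i,j;l}(t)|\le\frac{C\,r_*^m}m\,\exp\Big(-bl-b\,\frac{|m-2v_*t|}{\sqrt m}\Big).\tag{31}
$$

In particular, the stationary variance at any site is at most $C\sigma^2m^{-3/2}r_*^{2m}$.

### 4.2. The covariance

We need the total weight of the entrance lanes. Summing the geometric series that follow from (26),

$$
\sum_{l\ge1}|a_l|^2=\frac1{4c^4\cos^2k_*}\Big[\frac1{1-r_*^{-2}}+\frac1{1-(\kappa r_*)^{-2}}+2\,\mathrm{Re}\frac1{e^{-2\mathrm ik_*}+c^{-2}}\Big]=\frac\rho{1-3\rho}.\tag{32}
$$

Here the first two terms in the bracket add up to $c^2$, and the third equals $-(1-\rho)/(1-3\rho)$.

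Consider two space-time points $(i,j,t)$ and $(i',j',t')$ for which $|d|$, $|d'|$, $|m-m'|$ and $|t-t'|$ are at most $K\sqrt m$. Put $\zeta=m-m'-2v_*(t-t')$. For white noise, (7) expresses their covariance as $\sigma^2$ times a sum, over the entrance side, the lane $l$ and the emission time $\tau$, of a product of two Green functions.

Let $y=(m-2v_*(t-\tau))/\sqrt m$. By (31), the terms with $l>L$ or $|y|>L$ contribute at most $Ce^{-bL}m^{-3/2}r_*^{m+m'}$ to this sum. For fixed $L$ there remain $O(\sqrt m)$ terms. In these we insert (28) and use

$$
\mathrm{Re}\,Z\;\mathrm{Re}\,Z'=\tfrac12\mathrm{Re}(Z\bar Z')+\tfrac12\mathrm{Re}(ZZ').
$$

The product $ZZ'$ is $e^{2\pi\mathrm i\tau/3}$ times a bounded function of $\tau$ whose total variation is bounded uniformly in $m$. Summation by parts shows that its sum is $O(1)$.

The product $Z\bar Z'$ does not oscillate. It gives a Riemann sum of mesh $2v_*/\sqrt m$, and hence a contribution of order $\sqrt m$. Letting $m\to\infty$ and then $L\to\infty$, we are led to the integral

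$$
\int_{-\infty}^\infty e^{-\gamma_\parallel y^2-\bar\gamma_\parallel(y-\zeta/\sqrt m)^2}dy=\sqrt{\frac{2\pi\rho}{v_*}}\,\exp\Big(-\frac{v_*\zeta^2}{6\rho m}\Big),
$$

where we used $\gamma_\parallel=(v_*/4\rho)(1+\mathrm i/\sqrt3)$.

The two entrance sides contribute equally. The overall constant is therefore $|\mathcal A|^2\sum_l|a_l|^2\,(2v_*)^{-1}\sqrt{2\pi\rho/v_*}$. We evaluate it with (32), $|\chi|=\sqrt3/2$ and $|\mu|^2=1-2\rho+4\rho^2$.

**Result 3.** *Let $0<\rho<1/4$ and let the noise be white. As $m\to\infty$, uniformly in $M$ and in the pairs of points just described,*

$$
\begin{aligned}
\langle p^{\mathcal S}_{i,j}(t)\,p^{\mathcal S'}_{i',j'}(t')\rangle=\pm\,\sigma^2C_*\frac{r_*^{m+m'}}{m^{3/2}}\Big\{&e^{-v_*\zeta^2/(6\rho m)}\,\mathrm{Re}\Big[f_{i,j}\bar f_{i',j'}\,e^{-(\gamma_\perp d^2+\bar\gamma_\perp d'^2)/m}\\
&\times e^{\mathrm ik_*(m-m')-\mathrm i\pi(t-t')/3}\Big]+o(1)\Big\}.
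\end{aligned}\tag{33}
$$

*The sign is $+$ for equal species and $-$ otherwise, and*

$$
C_*=\frac{(1-4\rho)^{9/4}}{(1-3\rho)\sqrt{3\pi^3\rho\,(1-2\rho+4\rho^2)}}.\tag{34}
$$

### 4.3. Comparison with the torus

For a fixed separation between the two points, far from the exits, (33) shows that the correlation coefficient tends to

$$
\pm\cos\Big(k_*(m-m')-\frac\pi3(t-t')\Big).\tag{35}
$$

Locally the stationary field is thus a single plane wave of random amplitude and phase, with the two species in antiphase. It stays coherent over distances of order $\sqrt m$.

*Period.* Equations (20) and (21) imply $R=2\cos\omega$ for every $v$. The stationarity condition $R=1$ therefore forces a period of six time steps. On the torus one has instead $2\cos\omega=(1-\rho)^{-1/2}$, which depends on the density.

*Wavelength.* Equation (35) gives $\lambda_*=\sqrt2\pi/k_*$, as announced in (4). From (3) and (30),

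$$
\cos^2k_0-\cos^2k_*=\frac\rho{4(1-\rho)^2}>0,
$$

so $\lambda_*<\lambda_0$ at every density below $1/4$. As $\rho\to1/4$, $\lambda_0$ tends to about $3.61$. In the same limit $\lambda_*$ tends to $2\sqrt2\approx2.83$, the wavelength of the global mode of section 2.2.

*Amplification.* The peak of a pulse gains a factor $R(1)^{1/(1-2\rho)}$ per unit of $m$. Since $\log R$ is strictly convex in $\log r$, this is strictly less than $r_*$. The stationary pattern is built from the slower part of each packet, which has velocity $v_*<\frac12-\rho$ and so has longer to grow.

*Curvature.* Take $t=t'$, $m=m'$ and $d'=0$, far from the exits. The correlation coefficient for equal species is then $\cos(d^2\,\mathrm{Im}\,\gamma_\perp/m)+o(1)$, and $\mathrm{Im}\,\gamma_\perp>0$. The crests therefore keep their parabolic shape under random inflow, contrary to the expectation in Ref. [5].

## 5. Nonlinear equations

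Write $\rho^{\mathcal S}=\rho+P^{\mathcal S}$ in (1). Then $P$ obeys (5) with the additional term $Q[P]$, where

$$
Q^{\mathcal E}_{i,j}=P^{\mathcal N}_{i+1,j}P^{\mathcal E}_{i,j}-P^{\mathcal N}_{i,j}P^{\mathcal E}_{i-1,j},\qquad 
Q^{\mathcal N}_{i,j}=P^{\mathcal E}_{i,j+1}P^{\mathcal N}_{i,j}-P^{\mathcal E}_{i,j}P^{\mathcal N}_{i,j-1}.
$$

The boundary values are those of (2), and $Q[0]=0$. Let the inflow be any sequence with $|\eta^{\mathcal S}_l(t)|\le\epsilon$ for all $t\in\mathbb Z$, and put

$$
\Delta=\epsilon\,M^{-1/2}r_*^{2M}.
$$

We seek a solution of

$$
P=p+\mathcal KP,\qquad (\mathcal KP)(t)=\sum_{\tau\ge1}\mathbf M^{\tau-1}Q[P](t-\tau),\tag{36}
$$

where $p$ is given by (7). The argument is a spatial version of a standard one in nonlinear instability theory [11]: the quadratic source grows faster than the linear evolution can amplify it.

Fix radii $1<r_-<r_*<r_+<\min(r_-^2,c)$, so that $R(r_+)<1$. Let $[P]$ be the supremum of $r_-^{2M-m}|P^{\mathcal S}_{i,j}(t)|$ over species, sites and times. Summing (31) gives

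$$
|p^{\mathcal S}_{i,j}(t)|\le C\Delta\,(M/m)^{1/2}\,r_*^{m-2M}.
$$

Since $2M/m\le1+2M-m$, it follows that $[p]\le C_0\Delta$ for some constant $C_0$. We take $C_0$ large enough that the boundary values also satisfy $\epsilon\le C_0\Delta\,r_-^{-2M}$.

For $P$ and $P'$ in the ball $[\,\cdot\,]\le2C_0\Delta$ we then have, at each site,

$$
|Q[P]-Q[P']|\le C\Delta\,[P-P']\,r_-^{2(m-2M)}.
$$

Because $r_+<r_-^2$, summing the geometric series shows that the $\|\cdot\|_{r_+}$ norm of this difference is at most $C\Delta[P-P']\,r_+^{-2M}$. Inequality (11), with $R(r_+)<1$, now yields

$$
|\mathcal KP-\mathcal KP'|\le C\Delta\,[P-P']\,r_+^{m-2M}.\tag{37}
$$

As $r_+>r_-$ and $m\le2M$, the map $P\mapsto p+\mathcal KP$ is a contraction of the ball whenever $\Delta\le\Delta_0$. Here $\Delta_0>0$ depends only on $\rho$. The fixed point solves (1) and (2) for all times. It depends only on the past inflow, and it is stationary if the inflow is strictly stationary.

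The solution started from the uniform state at $t=0$ is the fixed point for the inflow switched off at negative times. It therefore lies in the same ball. By (11), its $\|\cdot\|_{r_+}$ distance to $P$ shrinks at each step by a factor $R(r_+)+C\Delta$, which is below 1 for small $\Delta_0$.

For a lower bound, apply the calculation of section 4.2 to the single lane $l=1$ at the corner $(M,M)$. For large $M$ it gives

$$
\sum_tG^{\mathcal{EE}}_{M,M;1}(t)^2\ge bM^{-3/2}r_*^{4M}.
$$

Dividing by the maximum allowed by (31), we get $\sum_t|G^{\mathcal{EE}}_{M,M;1}(t)|\ge bM^{-1/2}r_*^{2M}$. Choose $\eta^{\mathcal E}_1(-\tau)=\epsilon\,\mathrm{sgn}\,G^{\mathcal{EE}}_{M,M;1}(\tau)$ and no other noise. Then $p^{\mathcal E}_{M,M}(0)\ge b\Delta$. By (37), $P^{\mathcal E}_{M,M}(0)\ge b\Delta-C\Delta^2$, which exceeds $b\Delta/2$ for small $\Delta_0$.

**Result 4.** *Let $0<\rho<1/4$ and $\Delta\le\Delta_0$. The solution of (1) and (2) started from the uniform state exists for all times and approaches the solution $\rho+P$ constructed above. The latter satisfies*

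$$
|P^{\mathcal S}_{i,j}(t)-p^{\mathcal S}_{i,j}(t)|\le C\Delta^2\,r_+^{m-2M}.\tag{38}
$$

*For large $M$, the supremum of $|P|$ over sites, times and inflows bounded by $\epsilon$ lies between $b\Delta$ and $C\Delta$.*

The weakest inflow able to produce a prescribed small deviation $p_0$ thus has amplitude of exact order $p_0\sqrt M\,r_*^{-2M}$.

Finally, take bounded white noise with $\sigma$ proportional to $\epsilon$, such as the uniform noise used in Ref. [4]. Near the diagonal, the ratio of the error (38) to the standard deviation given by (33) is at most

$$
C\Delta\,M^{1/4}\,(r_*/r_+)^{2M-m}.
$$

Result 3 therefore holds for the nonlinear equations whenever $\Delta\le\Delta_0$ and $2M-m$ exceeds a sufficiently large multiple of $\log M$. If $\Delta M^{1/4}\to0$, it holds all the way to the exit corner.

## 6. Summary and conclusion

We have analysed the mean-field equations for two crossing flows on an open square. The identity (10) locates the dominant contribution to the Green function without any assumption about poles or saddle points. It leads to a proof of the wave packet formula of Ref. [5], completed by the amplitude and by the effect of the entrance lane and the exits.

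Sustained random inflow selects a different pattern from a single pulse. Above the threshold $\rho_M$ the linearized open system is itself unstable. Below $\rho=1/4$ it amplifies the noise into stripes with period six, wavelength $\lambda_*$ and covariance (33). The torus thus describes the peak of a pulse, but not the stationary stripes.

Some regimes are not covered. Farther than $O(\sqrt m)$ from the diagonal, and at the extreme front $v\ge v_c$, we have upper bounds only. We have not computed the covariance in the narrow window $1/4\le\rho<\rho_M$. Result 4 stops where the stripes reach a small finite amplitude, so it says nothing about the saturated pattern or the chevron effect of Refs. [3,4].

## References

[1] O. Biham, A. A. Middleton and D. Levine, Phys. Rev. A **46** (1992) R6124.

[2] P. Mullick, S. Fontaine, C. Appert-Rolland, A.-H. Olivier, W. H. Warren and J. Pettré, PLoS Comput. Biol. **18** (2022) e1010210.

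[3] J. Cividini, C. Appert-Rolland and H. J. Hilhorst, *Diagonal patterns and chevron effect in intersecting traffic flows*, arXiv:1209.1529.

[4] J. Cividini, H. J. Hilhorst and C. Appert-Rolland, *Crossing pedestrian traffic flows, diagonal stripe pattern, and chevron effect*, arXiv:1305.7158.

[5] J. Cividini and H. J. Hilhorst, *Stripe formation instability in crossing traffic flows*, arXiv:1406.5394.

[6] P. Huerre and P. A. Monkewitz, Annu. Rev. Fluid Mech. **22** (1990) 473.

[7] B. Sandstede and A. Scheel, Physica D **145** (2000) 233.

[8] R. J. Deissler, J. Stat. Phys. **40** (1985) 371.

[9] N. Mitarai and H. Nakanishi, *Spatio-temporal structure of traffic flow in a system with an open boundary*, arXiv:cond-mat/0004294.

[10] E. Randles and L. Saloff-Coste, *Convolution powers of complex functions on $\mathbb Z^d$*, arXiv:1507.03501.

[11] E. Grenier, Comm. Pure Appl. Math. **53** (2000) 1067.
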